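\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title[Anisotropic minimizing maps into spheres]{Regularity of minimizing maps into spheres for anisotropic energies convex in the pullback metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study maps from an $n$-dimensional domain into $\Sp^k$ that minimize an anisotropic energy $\int F(\nabla u^T\nabla u)\,dx$, where $F$ is convex and the energy has $p$-growth, $2\le p<n$. No monotonicity formula is known for such energies. We prove that if $k$ exceeds an explicit bound, then $\nabla u\in L^{p+2}_{\rm loc}$ with a universal estimate, however strong the anisotropy is. For $p=2$, minimizers are H\"older continuous in dimensions three and four, and in higher dimensions their singular set has dimension less than $n-4$. We also construct singular minimizers in this class in every even dimension $n>p+4$.
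\end{abstract}

\maketitle

\section{Introduction}

The regularity theory of energy minimizing maps was founded by Schoen-Uhlenbeck \cite{SU82}. They showed that a minimizer of the Dirichlet energy, from an $n$-dimensional domain into a closed manifold, is smooth off a set of dimension at most $n-3$. The $p$-energy was treated by Hardt-Lin \cite{HL} and Luckhaus \cite{Lu}. Much more is true for maps into the round sphere $\Sp^k$. By Schoen-Uhlenbeck \cite{SU84}, Lin-Wang \cite{LW} and the recent work of X. Li \cite{Li}, minimizers of the Dirichlet energy are smooth when $3\le n\le\min\{k,6\}$. For the $p$-energy see Xin-Yang \cite{XY}, Mazowiecka-Mi\'skiewicz \cite{MM} and Vinokurov \cite{V}. These results rest on a monotonicity formula, which reduces the problem to homogeneous tangent maps.

This reduction is not available for anisotropic energies, such as the Oseen-Frank energy of liquid crystals. In the quadratic case, the arguments of Hardt-Kinderlehrer-Lin \cite{HKL86,HKL88} and Luckhaus \cite{Lu} bound the dimension of the singular set by a number slightly less than $n-2$. Finding the optimal bound is an open problem, stated for instance by Contreras-Lamy \cite{CL}. In particular, the general theory neither reaches $n-3$ nor rules out singularities in dimension three.

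We consider this problem for sphere-valued maps and for energies that are invariant under rotations of the target. Such an energy depends only on the pullback metric
$$g_u=\nabla u^T\nabla u=(\partial_iu\cdot\partial_ju)_{1\le i,j\le n},$$
and so it has the form
\begin{equation}\label{E}
E(u,U)=\int_U F(g_u)\,dx.
\end{equation}
We assume no symmetry in the domain, but we do assume that $F$ is convex.

Let $\mathcal S$ be the cone of nonnegative symmetric $n\times n$ matrices. We write $A:h=\tr(Ah)$ for symmetric matrices, and $\|h\|_1$ for the sum of the absolute values of the eigenvalues of $h$. Throughout, $2\le p<n$ and $\Omega\subset\R^n$ is open.

\begin{definition}
Let $\Lambda\ge1$ and $\kappa\ge0$. A continuous function $F:\mathcal S\to[0,\infty)$ with $F(0)=0$ is $(p,\Lambda,\kappa)$-admissible if it is $C^2$ on the positive definite matrices and
\begin{align}
(\tr g)^{\frac p2-1}I\le F'(g)&\le\Lambda(\tr g)^{\frac p2-1}I,\label{H1}\\
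0\le F''(g)[h,h]&\le\kappa(\tr g)^{\frac p2-2}\|h\|_1^2\label{H2}
\end{align}
for all positive definite $g$ and all symmetric $h$.
\end{definition}

For admissible $F$, the function $P\mapsto F(P^TP)$ is convex and comparable to $|P|^p$. A model with $p=2$ is
$$\int\Big(|\nabla u|^2+M\big(|\partial_1u|^4+\dots+|\partial_nu|^4\big)^{\frac12}\Big)dx,\qquad M\ge0,$$
for which one can take $\Lambda=1+M$ and $\kappa=M\sqrt n$. For \eqref{E}, the usual derivation of the monotonicity formula produces the term $x\cdot F'(g_u)g_ux$. This term has no sign in general, because $F'(g)$ and $g$ need not commute.

\begin{definition}
A map $u\in W^{1,p}_{\rm loc}(\Omega,\Sp^k)$ is a minimizer if $E(u,U)\le E(v,U)$ for every open $U\Subset\Omega$ and every $v\in W^{1,p}(U,\Sp^k)$ with $v-u\in W^{1,p}_0(U,\R^{k+1})$.
\end{definition}

Put $\mathcal V(P)=|P|^{\frac{p-2}2}P$. Our first result is an estimate of Caccioppoli type that gains two powers of the gradient.

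\begin{theorem}\label{thm1}
Let $F$ be $(p,\Lambda,\kappa)$-admissible, and assume that
\begin{equation}\label{k}
k\ge2n\Lambda\max\{2\kappa+1,\,n\}.
\end{equation}
There is $C=C(n,p,\Lambda,\kappa)$ such that every minimizer $u:\Omega\to\Sp^k$ satisfies, for all $\eta\in C_0^\infty(\Omega)$,
\begin{align}
\int_\Omega\big(|\nabla u|^{p+2}+|\nabla\mathcal V(\nabla u)|^2\big)\eta^2\,dx&\le C\int_\Omega|\nabla u|^p|\nabla\eta|^2\,dx,\label{main}\\
\int_\Omega|\nabla u|^{p+2}|\eta|^{p+2}\,dx&\le C\int_\Omega|\nabla\eta|^{p+2}\,dx.\label{univ}
\end{align}
In particular, $u$ is locally H\"older continuous if $n<p+2$, and $u$ is constant if $\Omega=\R^n$ and $n\le p+2$.
\end{theorem}

For quadratic growth we obtain a bound on the singular set that is better than $n-3$.

\begin{theorem}\label{thm2}
Let $F$ be $(2,\Lambda,\kappa)$-admissible and assume \eqref{k}. There are $\alpha,\sigma\in(0,1)$, depending only on $n,\Lambda,\kappa$, with the following property. Every minimizer $u:\Omega\to\Sp^k$ belongs to $W^{2,2}_{\rm loc}(\Omega)\cap C^{0,\alpha}_{\rm loc}(\Omega\setminus\Sigma)$, where $\Sigma$ is relatively closed and
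$$\Sigma=\emptyset\ \text{ if } n=3,4,\qquad \dim_H\Sigma\le n-4-\sigma\ \text{ if } n\ge5.$$
\end{theorem}

To our knowledge, these are the first results of this kind for energies that are neither isotropic nor close to isotropic. Some lower bound on $k$ is needed, because $x/|x|$ minimizes the Dirichlet energy among maps into $\Sp^{n-1}$, see \cite{CG}.

The next theorem shows that the number $p+2$ in Theorem \ref{thm1} cannot be raised by much, even if $k$ is allowed to be larger still.

\begin{theorem}\label{thm3}
Let $n=2m>p+4$. There is an admissible $F$, homogeneous of degree $p/2$, such that
$$u(z)=\frac{z\otimes z}{|z|^2},\qquad z\in\mathbb C^m=\R^n,$$
is a minimizer as a map into $\Sp^k$ for every $k\ge m(m+1)-1$.
\end{theorem}

Here $z\otimes z$ lies in the space of complex symmetric $m\times m$ matrices, whose real dimension is $m(m+1)$. By comparison, Vinokurov \cite{V} proved that spectrally stable $p$-harmonic maps into spheres are regular for $n\le p+2+2\sqrt{p-1}$. The map in Theorem \ref{thm3} has the analogous stability property, see \eqref{spec}. Taking $p=5$ and $n=10$, we see that anisotropy can create singularities in a dimension where the isotropic problem has none of this kind.

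The proof of Theorem \ref{thm1} builds on two ideas of Schoen-Uhlenbeck \cite{SU84}. One sums the second variation over the conformal vector fields of $\Sp^k$, and one then plays the resulting stability inequality against the Bochner formula. Karpukhin-Stern \cite{KS} used stability for large $k$ to estimate solutions that are not cones, and Vinokurov \cite{V} exploited the description of a map by the quadratic tensor $\sum_\alpha u^\alpha\otimes u^\alpha$. Two further points are needed here. First, convexity of $F$ gives a good sign to the term of the Bochner formula that comes from the anisotropy, whatever its size. Second, the resulting estimate cannot be applied to $u$ directly, since nothing allows us to cut off its singular set at that order. We therefore prove it for continuous minimizers of regularized energies, which converge to $u$.

\begin{remark}
{\rm 1)} We do not solve the problem of \cite{CL} in general. We need convexity in $g_u$ and a target of large dimension, and the Oseen-Frank energy is not covered.

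{\rm 2)} The largest dimension in which all minimizers in our class are continuous is not determined exactly. For $p=2$, the cases $n=5$ and $n=6$ are open. Singularities occur for $n\ge7$, already for the Dirichlet energy \cite{JK}.
\end{remark}

In section 2 we regularize the energy and derive a stability inequality. In section 3 we prove a Bochner inequality for difference quotients and deduce Theorem \ref{thm1}. Section 4 contains an $\ve_0$-regularity lemma and the proof of Theorem \ref{thm2}. The singular minimizers are constructed in section 5.

\section{Regularized minimizers and the stability inequality}

The aim of this section is to approximate a given minimizer by continuous minimizers of nearby energies, and to compute their first and second variations.

Condition \eqref{H2} persists when $\kappa$ is increased. So in sections 2--4 we assume that $\kappa\ge\frac{n-1}2$, and then \eqref{k} reads
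\begin{equation}\label{k2}
k\ge(4\kappa+2)n\Lambda.
\end{equation}
Unless we say otherwise, $C$ and $c$ are positive constants depending only on $n,p,\Lambda,\kappa$. For a symmetric matrix $A$ we write $A(\xi,\zeta)=\xi\cdot A\zeta$ and $A(\nabla v,\nabla w)=\sum_\alpha A(\nabla v^\alpha,\nabla w^\alpha)$.

In the spirit of Sacks-Uhlenbeck \cite{SaU}, we add a term of supercritical growth. Let $q=n+1$, and for $0<\ve<1$ set
$$F_\ve(g)=F(g+\ve I)+\ve(1+\tr g)^{\frac q2},\qquad a_\ve(t)=(t+n\ve)^{\frac p2-1}+\frac{q\ve}2(1+t)^{\frac q2-1}.$$
The function $F_\ve$ is $C^2$ near $\mathcal S$, and $a_\ve$ is nondecreasing. Since $\frac q2-1\le\kappa$ and $|\tr h|\le\|h\|_1$, for $g\in\mathcal S$ and $t=\tr g$ we have
\begin{equation}\label{str}
a_\ve(t)I\le F_\ve'(g)\le\Lambda a_\ve(t)I,\qquad F_\ve''(g)\ge0,\qquad t\,F_\ve''(g)[h,h]\le\kappa a_\ve(t)\|h\|_1^2.
\end{equation}
The function $f_\ve(P)=F_\ve(P^TP)$ satisfies
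$$f_\ve''(P)[Q,Q]=2F'_\ve:(Q^TQ)+F_\ve''[P^TQ+Q^TP,\,P^TQ+Q^TP].$$
Since $\|P^TQ+Q^TP\|_1\le2|P||Q|$, it follows that
\begin{equation}\label{hess}
2a_\ve(|P|^2)|Q|^2\le f_\ve''(P)[Q,Q]\le(2\Lambda+4\kappa)a_\ve(|P|^2)|Q|^2.
\end{equation}

Fix a minimizer $u$, a smooth open set $U\Subset\Omega$ and $\lambda\in(0,1]$. We call $v\in W^{1,q}(U,\Sp^k)$ an {\it $\ve$-minimizer} if it minimizes
$$E_\ve(v)=\int_U\big(F_\ve(g_v)+\lambda|v-u|^2\big)dx$$
among maps in $W^{1,q}(U,\Sp^k)$ with the same boundary values. Since $q>n$, $\ve$-minimizers are continuous.

\begin{lemma}\label{approx}
There are $\ve_i\to0$ and $\ve_i$-minimizers $v_i$ such that
$$v_i\rightharpoonup u\ \text{ in } W^{1,p}(U),\qquad \ve_i\int_U(1+|\nabla v_i|^2)^{\frac q2}dx\to0.$$
\end{lemma}

\begin{proof}
Bethuel-Zheng \cite{BZ} proved that $C^\infty(\overline U,\Sp^k)$ is dense in $W^{1,p}(U,\Sp^k)$ when $p<k$. Choose smooth maps $u_i\to u$ in $W^{1,p}(U,\Sp^k)$. Then choose $\ve_i\to0$ so fast that $\ve_i\int_U(1+|\nabla u_i|^2)^{q/2}dx\to0$. Thus $E_{\ve_i}(u_i)\to E(u,U)$.

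By \eqref{hess} and the direct method, there is an $\ve_i$-minimizer $v_i$ with the boundary values of $u_i$. Since $F(g)\le F(g+\ve I)$, the maps $v_i$ are bounded in $W^{1,p}(U)$. A subsequence converges weakly to a map $v\in W^{1,p}(U,\Sp^k)$ with the trace of $u$. By lower semicontinuity and the minimality of $u$,
$$E(v,U)+\lambda\int_U|v-u|^2dx+\limsup_{i\to\infty}\ve_i\int_U(1+|\nabla v_i|^2)^{\frac q2}dx\le E(u,U)\le E(v,U).$$
Hence $v=u$ and the upper limit vanishes.
\end{proof}

For an $\ve$-minimizer $v$ we use the notation
$$g=g_v,\qquad a=a_\ve(|\nabla v|^2),\qquad A=F_\ve'(g),\qquad V=A:g,\qquad b=u-(u\cdot v)v.$$
By \eqref{str}, $a|\nabla v|^2\le V\le\Lambda a|\nabla v|^2$. The variations $(v+s\psi)/|v+s\psi|$ give the Euler-Lagrange equation
\begin{equation}\label{EL}
\int_UA(\nabla v,\nabla\psi)\,dx=\int_U(Vv+\lambda b)\cdot\psi\,dx,\qquad\forall\psi\in W^{1,q}_0(U,\R^{k+1}).
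\end{equation}

\begin{lemma}\label{stab}
If $v$ is an $\ve$-minimizer, then for all $\varphi\in W_0^{1,q}(U)$,
\begin{equation}\label{stable}
(k-2-2\kappa)\int_UV\varphi^2dx\le(k+2\kappa)\int_UA(\nabla\varphi,\nabla\varphi)\,dx+k\lambda\int_U\varphi^2dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi\in W^{1,q}_0(U,\R^{k+1})$ with $\xi\cdot v=0$, and let $v_s=(v+s\xi)/|v+s\xi|$. Then $v_s=v+s\xi-\frac{s^2}2|\xi|^2v+O(s^3)$. Since $\nabla v^Tv=0$, we have
$$g_{v_s}=g+s\,h_\xi+s^2\big(\nabla\xi^T\nabla\xi-|\xi|^2g\big)+O(s^3),\qquad h_\xi=\nabla v^T\nabla\xi+\nabla\xi^T\nabla v.$$
By \eqref{hess} we may differentiate $E_\ve(v_s)$ twice under the integral sign. Minimality and $u\cdot v\le1$ give
\begin{equation}\label{second}
\int_U\Big(A(\nabla\xi,\nabla\xi)-V|\xi|^2+\frac12F_\ve''(g)[h_\xi,h_\xi]+\lambda|\xi|^2\Big)dx\ge0.
\end{equation}
Let $\mathbf e_1,\dots,\mathbf e_{k+1}$ be the standard basis of $\R^{k+1}$, and take $\xi_\alpha=\varphi(\mathbf e_\alpha-v^\alpha v)$. Using $\sum_\alpha v^\alpha\nabla v^\alpha=0$, we find
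$$\sum_\alpha|\xi_\alpha|^2=k\varphi^2,\qquad\sum_\alpha A(\nabla\xi_\alpha,\nabla\xi_\alpha)=kA(\nabla\varphi,\nabla\varphi)+2V\varphi^2.$$
Moreover,
$$h_{\xi_\alpha}=h_\alpha-2\varphi v^\alpha g,\qquad h_\alpha=\nabla\varphi\otimes\nabla v^\alpha+\nabla v^\alpha\otimes\nabla\varphi.$$
We have $\sum_\alpha v^\alpha h_\alpha=0$, $\|h_\alpha\|_1=2|\nabla\varphi||\nabla v^\alpha|$ and $\|g\|_1=|\nabla v|^2$. Hence \eqref{str} yields
\begin{align*}
\sum_\alpha F_\ve''[h_{\xi_\alpha},h_{\xi_\alpha}]&=\sum_\alpha F_\ve''[h_\alpha,h_\alpha]+4\varphi^2F_\ve''[g,g]\\
&\le4\kappa a\big(|\nabla\varphi|^2+\varphi^2|\nabla v|^2\big)\le4\kappa\big(A(\nabla\varphi,\nabla\varphi)+V\varphi^2\big).
\end{align*}
At points where $\nabla v=0$ this is trivial, since all $h_{\xi_\alpha}$ vanish there. Summing \eqref{second} over $\alpha$ gives \eqref{stable}.
\end{proof}

\section{Bochner inequality and higher integrability}

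In this section we estimate $\ve$-minimizers independently of $\ve$ and prove Theorem \ref{thm1}. We do not know that $\ve$-minimizers are smooth, so we work with difference quotients.

Let $v$ be an $\ve$-minimizer. Fix $\eta\in C_0^\infty(U)$, an index $j\in\{1,\dots,n\}$, and $0<\tau<\operatorname{dist}(\operatorname{supp}\eta,\partial U)$. For any function $f$ write $f^+(x)=f(x+\tau e_j)$ and $\overline f=\frac12(f+f^+)$. Define
$$w=\frac{v^+-v}\tau\in\R^{k+1},\qquad\zeta=(\nabla\overline v)^Tw\in\R^n,$$
and
\begin{gather*}
X=\int\eta^2\,\overline A(\nabla w,\nabla w)\,dx,\qquad Y=\int\eta^2\,\overline V|w|^2dx,\qquad G=\int\eta^2\,\overline A(\zeta,\zeta)\,dx,\\
R=\int\overline a\,|w|^2|\nabla\eta|^2dx+\lambda\int\eta^2\Big(|w|^2+\Big|\frac{u^+-u}\tau\Big|^2\Big)dx.
\end{gather*}
All four quantities are finite, because $w$ is bounded and belongs to $W^{1,q}$ near $\operatorname{supp}\eta$.

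\begin{lemma}\label{boch}
For every $\delta\in(0,\frac12]$ there is $C_\delta=C_\delta(\Lambda,\kappa)$ such that
\begin{equation}\label{bochner}
(1-\delta)X\le Y+C_\delta R.
\end{equation}
\end{lemma}

\begin{proof}
Put $S=\nabla v\,A=\frac12f_\ve'(\nabla v)$. Since $|v|=|v^+|=1$,
$$(V^+v^+-Vv)\cdot(v^+-v)=(V^++V)(1-v\cdot v^+)=\overline V\,|v^+-v|^2.$$
Subtract \eqref{EL} from its translate, and test with $\eta^2w$. This gives
\begin{equation}\label{diff}
\int\frac{S^+-S}\tau:\nabla(\eta^2w)\,dx=Y+\lambda\int\eta^2\,\frac{b^+-b}\tau\cdot w\,dx.
\end{equation}
The last term is at most $CR$, because $|b^+-b|\le2|u^+-u|+2|v^+-v|$.

We have
\begin{align*}
S^+-S&=(\nabla v^+-\nabla v)\overline A+\nabla\overline v\,(A^+-A),\\
g^+-g&=\nabla\overline v^{\,T}(\nabla v^+-\nabla v)+(\nabla v^+-\nabla v)^T\nabla\overline v.
\end{align*}
Therefore
\begin{equation}\label{key}
\frac{S^+-S}\tau:\nabla w=\overline A(\nabla w,\nabla w)+\frac{(A^+-A):(g^+-g)}{2\tau^2}\ge\overline A(\nabla w,\nabla w).
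\end{equation}
The inequality holds because $F_\ve$ is convex.

On the other hand, \eqref{hess} and the monotonicity of $a_\ve$ give $|S^+-S|\le(2\Lambda+4\kappa)\,\overline a\,\tau|\nabla w|$. By Young's inequality, the part of \eqref{diff} that contains $\nabla\eta$ is at most $\delta X+C_\delta R$ in absolute value. This proves \eqref{bochner}.
\end{proof}

The next lemma is only qualitative. It follows from the continuity of $v$ by the classical small oscillation argument, cf. \cite{LU}.

\begin{lemma}\label{qual}
Every $\ve$-minimizer satisfies $\nabla v\in L^{q+2}_{\rm loc}(U)$.
\end{lemma}

\begin{proof}
Let $x_0\in U$. Choose $B_{2r}(x_0)\Subset U$ on which $|v-v(x_0)|\le\frac1{16}$. For $\varphi\in W_0^{1,q}(B_{2r}(x_0))$, test \eqref{EL} with $\varphi^2(v-v(x_0))$. We get
$$\int V\varphi^2dx\le\frac1{16}\int\Big(V\varphi^2+\varphi^2+2|\varphi|V^{\frac12}A(\nabla\varphi,\nabla\varphi)^{\frac12}\Big)dx,$$
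and hence
$$\int V\varphi^2dx\le\frac18\int\big(A(\nabla\varphi,\nabla\varphi)+\varphi^2\big)dx.$$
Let $\eta\in C_0^\infty(B_r(x_0))$ and $\tau<r$. Apply this inequality to $\eta|w|$ and to its translate by $\tau e_j$, and average. The result is
$$Y\le\frac14X+C\lambda^{-1}R.$$
By \eqref{bochner} with $\delta=\frac12$, we have $X\le2Y+CR$. Hence $Y\le C\lambda^{-1}R$.

Since $\nabla v\in L^q$ and $\nabla u\in L^2$, H\"older's inequality shows that $R$ stays bounded as $\tau\to0$. By Fatou's lemma, $\int\eta^2V|\partial_jv|^2dx<\infty$ for each $j$. The lemma follows, because $V\ge\ve|\nabla v|^q$.
\end{proof}

We can now combine the stability inequality with the Bochner inequality.

\begin{lemma}\label{apriori}
Assume \eqref{k2}. If $v$ is an $\ve$-minimizer, then $\mathcal V(\nabla v)\in W^{1,2}_{\rm loc}(U)$, and for all $\eta\in C_0^\infty(U)$,
\begin{equation}\label{est}
\int\big(a|\nabla v|^4+|\nabla\mathcal V(\nabla v)|^2\big)\eta^2dx\le C\mathcal R,
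\end{equation}
where
$$\mathcal R=\int a|\nabla v|^2|\nabla\eta|^2dx+\lambda\int\big(|\nabla v|^2+|\nabla u|^2\big)\eta^2dx.$$
\end{lemma}

\begin{proof}
Since $\overline v\cdot w=0$, we have $(\nabla w)^T\overline v=-\zeta$. The vector $\overline v$ is orthogonal to $w$ and has length at most one. So Bessel's inequality gives, almost everywhere and for every $e\in\R^n$,
$$(\partial_e|w|)^2+(\zeta\cdot e)^2\le|\partial_ew|^2.$$
Diagonalizing $\overline A$, we obtain the inequality of Kato type
$$\overline A(\nabla|w|,\nabla|w|)\le\overline A(\nabla w,\nabla w)-\overline A(\zeta,\zeta).$$
Thus $\varphi=\eta|w|$ satisfies
$$\int\overline A(\nabla\varphi,\nabla\varphi)\,dx\le(1+\delta)(X-G)+C_\delta R.$$
Apply \eqref{stable} to $\varphi$ and to its translate by $\tau e_j$, average, and divide by $k+2\kappa$. We get
$$(1-\beta)Y\le(1+\delta)(X-G)+C_\delta R,\qquad\beta=\frac{4\kappa+2}{k+2\kappa}.$$
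Now insert \eqref{bochner}. Since $\frac{1+\delta}{1-\delta}\le1+4\delta$ for $\delta\le\frac12$, this yields
\begin{equation}\label{GY}
G\le(\beta+4\delta)Y+C_\delta R.
\end{equation}

Let $\tau\to0$. By Lemma \ref{qual}, $\nabla v^+\to\nabla v$ and $w\to\partial_jv$ in $L^{q+2}_{\rm loc}$. Hence, locally,
$$\overline A\to A,\ \overline a\to a\ \text{ in } L^{\frac{q+2}{q-2}},\qquad\overline V\to V\ \text{ in } L^{\frac{q+2}q},\qquad\zeta\to ge_j\ \text{ in } L^{\frac{q+2}2}.$$
So we may pass to the limit in \eqref{GY}. Summing over $j$, we obtain
$$\int\eta^2\tr(gAg)\,dx\le(\beta+4\delta)\int\eta^2V|\nabla v|^2dx+C_\delta\mathcal R.$$
By \eqref{str},
$$\tr(gAg)\ge a\tr(g^2)\ge\frac an|\nabla v|^4\ge\frac1{n\Lambda}V|\nabla v|^2.$$
By \eqref{k2},
$$\beta\le\frac{4\kappa+2}{(4\kappa+2)n\Lambda+2\kappa}<\frac1{n\Lambda}.$$
We can therefore choose $\delta=\delta(n,\Lambda,\kappa)$ so small that the first term on the right is absorbed. That term is finite by Lemma \ref{qual}. We conclude that
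$$\int\eta^2a|\nabla v|^4dx\le\int\eta^2V|\nabla v|^2dx\le C\mathcal R.$$
Returning to \eqref{bochner}, we find $\limsup_{\tau\to0}X\le C\mathcal R$. Since
$$|\mathcal V(\nabla v^+)-\mathcal V(\nabla v)|^2\le C\,\overline a\,|\nabla v^+-\nabla v|^2,$$
this bounds the difference quotients of $\mathcal V(\nabla v)$ and completes the proof of \eqref{est}.
\end{proof}

\noindent{\it Proof of Theorem} \ref{thm1}.
Choose a smooth open set $U$ with $\operatorname{supp}\eta\subset U\Subset\Omega$. Fix $\lambda\in(0,1]$, and let $v_i$ be given by Lemma \ref{approx}. We have
\begin{equation}\label{rhs}
a_{\ve_i}(|\nabla v_i|^2)|\nabla v_i|^2\le(|\nabla v_i|^2+n\ve_i)^{\frac p2}+\frac q2\,\ve_i(1+|\nabla v_i|^2)^{\frac q2},
\end{equation}
and the last term tends to zero in $L^1(U)$. By Lemma \ref{apriori}, $\mathcal V(\nabla v_i)$ is bounded in $W^{1,2}_{\rm loc}(U)$. Since $|P-Q|^p\le C|\mathcal V(P)-\mathcal V(Q)|^2$, Rellich's theorem gives
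\begin{equation}\label{strong}
\nabla v_i\to\nabla u\quad\text{in } L^p_{\rm loc}(U).
\end{equation}
We pass to the limit in \eqref{est}. On the left we use $a_\ve(t)\ge t^{p/2-1}$ and lower semicontinuity, and on the right we use \eqref{rhs} and \eqref{strong}. This gives
$$\int\big(|\nabla u|^{p+2}+|\nabla\mathcal V(\nabla u)|^2\big)\eta^2dx\le C\int|\nabla u|^p|\nabla\eta|^2dx+C\lambda\int|\nabla u|^2\eta^2dx.$$
Letting $\lambda\to0$ proves \eqref{main}.

By approximation, \eqref{main} holds for Lipschitz functions with compact support. Replace $\eta$ by $|\eta|^{(p+2)/2}$ and use H\"older's inequality:
$$\int|\nabla u|^{p+2}|\eta|^{p+2}dx\le C\Big(\int|\nabla u|^{p+2}|\eta|^{p+2}dx\Big)^{\frac p{p+2}}\Big(\int|\nabla\eta|^{p+2}dx\Big)^{\frac2{p+2}}.$$
This proves \eqref{univ}. If $n<p+2$, then $u$ is locally H\"older continuous by Morrey's embedding. If $n\le p+2$, then balls have zero $(p+2)$-capacity in $\R^n$, so \eqref{univ} forces $\nabla u=0$ when $\Omega=\R^n$. \qed

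\section{$\ve_0$-regularity and the size of the singular set}

We now take $p=2$ and prove Theorem \ref{thm2}. For a minimizer $u$ and $B_r(x)\Subset\Omega$, set
$$\Phi(x,r)=r^{2-n}\int_{B_r(x)}|\nabla u|^2dy.$$
The main step is a decay lemma, in which Theorem \ref{thm1} allows us to treat the nonlinearity as an error term.

\begin{lemma}\label{decay}
Assume $p=2$ and \eqref{k2}. There are $\ve_0,\gamma,\theta\in(0,1)$, depending only on $n,\Lambda,\kappa$, such that
$$\Phi(x,r)\le\ve_0\quad\Longrightarrow\quad\Phi(x,\theta r)\le\theta^\gamma\Phi(x,r).$$
\end{lemma}

\begin{proof}
Take a smooth $U$ with $B_r(x)\Subset U\Subset\Omega$, and let $v_i$ be as in Lemma \ref{approx}. Along a subsequence, $F'(g_{v_i}+\ve_iI)$ converges weakly$^*$ in $L^\infty$ to a symmetric matrix field $A_0$ with $I\le A_0\le\Lambda I$. We pass to the limit in \eqref{EL} for smooth $\psi$. The terms that come from $\ve_i(1+\tr g)^{q/2}$ tend to zero by Lemma \ref{approx}, and so does $b$. By \eqref{strong}, we obtain
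\begin{equation}\label{lim}
-\dv(A_0\nabla u)=(A_0:g_u)\,u\quad\text{in } U.
\end{equation}
We only use \eqref{lim} and \eqref{main}, and both are scale invariant. So we may assume that $B_r(x)=B_1$. Write $\Phi=\Phi(0,1)$.

By \eqref{main}, $\int_{B_{1/2}}|\nabla u|^4dy\le C\Phi$. Since $2<\frac{4n}{n+2}<4$, it follows that
$$\int_{B_{1/2}}|\nabla u|^{\frac{4n}{n+2}}dy\le C\Phi.$$
Let $H$ solve $\dv(A_0\nabla H)=0$ in $B_{1/2}$ with $H=u$ on $\partial B_{1/2}$, and put $z=u-H$. Testing \eqref{lim} with $z$ and using Sobolev's inequality, we get
$$\|\nabla z\|^2_{L^2}\le\Lambda\int_{B_{1/2}}|\nabla u|^2|z|\,dy\le C\Phi^{\frac{n+2}{2n}}\|\nabla z\|_{L^2}.$$
Thus $\|\nabla z\|^2_{L^2}\le C\Phi^{1+\frac2n}$.

Each component of $H$ solves a scalar uniformly elliptic equation. By the De Giorgi-Nash theorem \cite[Ch.~8]{GT} and Caccioppoli's inequality, there is $\gamma=\gamma(n,\Lambda)\in(0,1)$ such that, for $\theta\le\frac14$,
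$$\int_{B_\theta}|\nabla H|^2dy\le C\theta^{n-2+2\gamma}\int_{B_{1/2}}|\nabla H|^2dy\le C\theta^{n-2+2\gamma}\Phi.$$
Altogether,
$$\Phi(0,\theta)\le C\big(\theta^{2\gamma}+\theta^{2-n}\Phi^{\frac2n}\big)\Phi.$$
The lemma follows by choosing first $\theta$ and then $\ve_0$ small.
\end{proof}

\noindent{\it Proof of Theorem} \ref{thm2}.
By \eqref{main}, $u\in W^{2,2}_{\rm loc}(\Omega)$. Let $\ve_1=2^{2-n}\ve_0$ and
$$\Sigma=\big\{x\in\Omega\ \big|\ \Phi(x,r)\ge\ve_1\text{ whenever }B_r(x)\Subset\Omega\big\}.$$
If $x\notin\Sigma$, there is $r>0$ such that $\Phi(y,r/2)<\ve_0$ for all $y\in B_{r/2}(x)$. Iterating Lemma \ref{decay}, we get $\Phi(y,\rho)\le C(\rho/r)^\gamma$ for these $y$ and all $\rho\le r/2$. Hence $B_{r/2}(x)\cap\Sigma=\emptyset$, and $u$ is $C^{0,\gamma/2}$ near $x$ by Morrey's lemma. In particular, $\Sigma$ is relatively closed.

Let $K\subset\Sigma$ be compact and nonempty. Let $K_r$ be its open $r$-neighborhood, and let $\mu=|\nabla u|^4dx$. By H\"older's inequality and \eqref{univ}, for all sufficiently small $r$,
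\begin{equation}\label{ahl}
c\,r^{n-4}\le\mu(B_r(x))\le Cr^{n-4},\qquad\forall x\in K.
\end{equation}

\medskip
\noindent{\it Claim}. There is $\delta=\delta(n,\Lambda,\kappa)\in(0,1)$ such that $\mu(B_r(x)\setminus K_{\delta r})\ge c\,r^{n-4}$ for $x\in K$ and small $r$.
\medskip

Take a maximal $\delta r$-separated subset of $K\cap B_{2r}(x)$. The balls of radius $\delta r/2$ around its points are disjoint and lie in $B_{3r}(x)$. By \eqref{ahl}, it has at most $C\delta^{4-n}$ points. The balls of radius $2\delta r$ around these points cover $K_{\delta r}\cap B_r(x)$, so this set has volume at most $C\delta^4r^n$. By H\"older's inequality and \eqref{ahl},
$$\int_{K_{\delta r}\cap B_r(x)}|\nabla u|^2dy\le C\delta^2r^{n-2}\le\frac{\ve_1}2r^{n-2}$$
if $\delta$ is small. Since $x\in\Sigma$, the integral of $|\nabla u|^2$ over $B_r(x)\setminus K_{\delta r}$ is at least $\frac{\ve_1}2r^{n-2}$. The claim follows from H\"older's inequality.

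Now let $x_1,\dots,x_{N(r)}$ be a maximal $2r$-separated subset of $K$. The balls $B_r(x_l)$ are disjoint and contained in $K_r$, while the balls $B_{3r}(x_l)$ cover $K_r$. By the claim and \eqref{ahl},
$$\mu(K_r)-\mu(K_{\delta r})\ge c\,N(r)\,r^{n-4}\ge c'\mu(K_r),$$
with $c'=c'(n,\Lambda,\kappa)>0$. By iteration, $\mu(K_r)\le C_Kr^\sigma$ for some $\sigma=\sigma(n,\Lambda,\kappa)\in(0,1)$, where $C_K$ depends on $K$. Therefore
$$1\le N(r)\le C_K\,r^{-(n-4-\sigma)}$$
for all small $r$. This is impossible if $n\le4$, so $\Sigma=\emptyset$ in that case. If $n\ge5$, it gives $\dim_HK\le n-4-\sigma$. Since $\Sigma$ is a countable union of compact sets, the proof is complete. \qed

\section{Singular minimizers}

In this last section we prove Theorem \ref{thm3}. We choose $F$ so that, along $u$, the matrix $F'(g_u)$ is concentrated on the radial direction and on the direction of the Hopf fibers. Minimality then follows from Hardy's inequality, as for the equator map of J\"ager-Kaul \cite{JK}.

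Identify $\R^n$ with $\mathbb C^m$, and write $r=|z|$, $\omega=z/r$ and $\nu=i\omega$. Let $\Pi=I-\omega\otimes\omega-\nu\otimes\nu$, where the tensor products are now real. The map $u$ is homogeneous of degree zero, and its components restrict to spherical harmonics of degree two. Direct calculation gives
\begin{equation}\label{gu}
g_u=r^{-2}g_\omega,\qquad g_\omega=4\nu\otimes\nu+2\Pi=2(I+\nu\otimes\nu-\omega\otimes\omega),
\end{equation}
and
\begin{equation}\label{lap}
\Delta u=-2nr^{-2}u,\qquad(iz\cdot\nabla)^2u=-4u.
\end{equation}
Since $n-p>4$, we can fix $\tau\in(0,1)$ with $\tau(n-p)^2>16$.

\begin{lemma}\label{constr}
There is an admissible $F$, homogeneous of degree $p/2$ and smooth near $\mathcal S\setminus\{0\}$, such that
\begin{equation}\label{Aex}
F'(g_u)=r^{2-p}\big(\alpha\,\omega\otimes\omega+\beta\,\nu\otimes\nu+\gamma\,\Pi\big),
\end{equation}
where $\alpha,\beta,\gamma$ are positive constants with
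\begin{equation}\label{cond}
\frac{(n-p)^2}4\,\alpha>4\beta+(2n-4)\gamma.
\end{equation}
\end{lemma}

\begin{proof}
For $\omega\in\Sp^{n-1}$ let $M_\omega=\nu\otimes\nu+\tau\,\omega\otimes\omega$. For an even integer $s\ge2$ define
$$N_s(g)=\Big(\int_{\Sp^{n-1}}(M_{\omega'}:g)^s\,d\omega'\Big)^{\frac1s},\qquad N(g)=N_s(g)+\frac1s\tr g,$$
where $d\omega'$ is the rotation invariant probability measure. The function $N_s$ is a seminorm. It is positive on $\mathcal S\setminus\{0\}$ and smooth near this set, and $N_s'\ge0$ there. Thus $N^{p/2}$ is convex on $\mathcal S$, and its derivative is positive definite on $\mathcal S\setminus\{0\}$. By homogeneity and compactness, $F=c_0N^{p/2}$ is admissible for a suitable $c_0>0$.

The function $N$ is invariant under $U(m)$ and under complex conjugation. So $N'(g_\omega)$ commutes with the stabilizer of $\omega$ in the group that they generate. It follows that
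$$N'(g_\omega)=\alpha_s\,\omega\otimes\omega+\beta_s\,\nu\otimes\nu+\gamma_s\Pi,$$
with positive constants independent of $\omega$. Hence \eqref{Aex} holds, and $(\alpha,\beta,\gamma)$ is a positive multiple of $(\alpha_s,\beta_s,\gamma_s)$.

Let $\omega'\in\Sp^{n-1}$ and $\nu'=i\omega'$. Then $\nu'\cdot\nu=\omega'\cdot\omega$ and $\nu'\cdot\omega=-\omega'\cdot\nu$. By \eqref{gu},
$$\ell(\omega'):=M_{\omega'}:g_\omega=2(1+\tau)+2(1-\tau)\big((\omega'\cdot\omega)^2-(\omega'\cdot\nu)^2\big).$$
This function is positive, and it attains its maximum exactly at $\omega'=\pm\omega$. We have
$$N_s'(g_\omega)=\|\ell\|_{L^s}^{1-s}\int_{\Sp^{n-1}}\ell(\omega')^{s-1}M_{\omega'}\,d\omega'.$$
As $s\to\infty$, the measures $\|\ell\|_{L^s}^{1-s}\ell^{s-1}d\omega'$ concentrate at $\pm\omega$ and their mass tends to one. Hence $N'(g_\omega)\to M_\omega$, that is, $(\alpha_s,\beta_s,\gamma_s)\to(\tau,1,0)$. By the choice of $\tau$, \eqref{cond} holds for large $s$.
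\end{proof}

\noindent{\it Proof of Theorem} \ref{thm3}.
Let $F$ be given by Lemma \ref{constr}, and put
$$A=F'(g_u),\qquad V=A:g_u=\big(4\beta+(2n-4)\gamma\big)r^{-p}.$$
Since $\partial_ru=0$ and the vector field $iz$ is divergence free and tangent to the spheres, \eqref{lap} gives
$$-\dv(A\nabla u)=-\gamma r^{2-p}\Delta u-(\beta-\gamma)r^{-p}(iz\cdot\nabla)^2u=Vu\quad\text{in }\R^n\setminus\{0\}.$$
Since $p<n$, we have $u\in W^{1,p}_{\rm loc}(\R^n)$ and $V\in L^1_{\rm loc}(\R^n)$. The equation therefore holds across the origin, for bounded test functions in $W^{1,p}$ with compact support.

Let $U\Subset\R^n$ and let $v\in W^{1,p}(U,\Sp^k)$ with $\psi=v-u\in W_0^{1,p}(U,\R^{k+1})$. By \eqref{Aex}, Hardy's inequality and \eqref{cond},
\begin{equation}\label{spec}
\int_UA(\nabla\psi,\nabla\psi)\,dx\ge\alpha\int_Ur^{2-p}|\partial_r\psi|^2dx\ge\frac{(n-p)^2}4\,\alpha\int_U\frac{|\psi|^2}{r^p}\,dx\ge\int_UV|\psi|^2dx.
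\end{equation}
Now use the convexity of $F$, the equation for $u$, and the identity $2u\cdot\psi=-|\psi|^2$. We obtain
\begin{align*}
E(v,U)-E(u,U)&\ge\int_UA:(g_v-g_u)\,dx=\int_U\big(A(\nabla\psi,\nabla\psi)+2A(\nabla u,\nabla\psi)\big)dx\\
&=\int_U\big(A(\nabla\psi,\nabla\psi)-V|\psi|^2\big)dx\ge0.
\end{align*}
Hence $u$ is a minimizer, and it is discontinuous at the origin. \qed

\end{document}
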